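\documentclass[12pt,reqno,oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\eps}{\varepsilon}

\title[Caustics and Jacquet integrals]{Caustics and Jacquet integrals for split real groups: The size of spherical Whittaker functions}
\author{Claude}
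\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the sup-norm of the spherical Jacquet integral on a split real group, as the spectral parameter grows in a regular direction. We raise the exponent in the lower bound of Brumley and Templier by a term proportional to the rank. For $\Sp(2r,\R)$ and $\SO(r+1,r)$ we prove that the new exponent is exact, in every rank, on an open cone of directions. For $\GL(n,\R)$ it follows that the linear term in the upper bound of Felber and T\'oth cannot be removed, and we obtain larger values of cusp forms. The upper bounds rest on a uniform stationary phase estimate for arbitrary deformations of an isolated singularity.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Let $G$ be a split semisimple real Lie group of rank $r$, with Iwasawa decomposition $G=NAK$, and let $\psi$ be a nondegenerate unitary character of $N$. The spherical Whittaker function with spectral parameter $\mu$ is the Jacquet integral
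\begin{equation}\label{eq:jacquet}
W_\mu(g)=\int_N e^{\langle\rho+i\mu,\,H(w_0ng)\rangle}\,\overline{\psi(n)}\,dn .
\end{equation}
Here $g\in N\exp(H(g))K$, $\rho$ is half the sum of the positive roots, and $w_0$ is the longest Weyl element. Jacquet \cite{Ja} continued \eqref{eq:jacquet} holomorphically in $\mu$. For $\GL(n,\R)$, Kim \cite{Kim} recently obtained the continuation from a birational change of variables and integration by parts, with the aim of making the integral directly usable in analytic number theory.

A basic question for such applications is how large $W_\mu$ becomes when $\mu$ is real and of size $T$. For $\SL(2,\R)$ the answer is $T^{1/6}$, and it comes from the turning point of the $K$-Bessel function. Brumley and Templier \cite{BT} proved that $\|W_\mu\|_\infty\gg T^{c(G)}$ in regular directions, with an explicit $c(G)$, for $\PGL(n,\R)$ and, under an additional hypothesis, for other groups. They deduced that cusp forms on $\GL(n)$ take very large values high in the cusp. They also related $W_\mu$ to the isospectral manifold of the Toda lattice, and found an extra factor $T^{1/4}$ for self-dual parameters on $\PGL(3,\R)$. Upper bounds for $\GL(n,\R)$ were given by Blomer, Harcos and Maga \cite{BHM}. Felber and T\'oth \cite{FT} have now proved an upper bound whose exponent exceeds $c(G)$ by $O(n)$.

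What remains is the contribution of the caustics, where critical points of the phase collide. To our knowledge the true exponent has not been found in any family of groups of unbounded rank. In this paper we find it for the symplectic and odd orthogonal groups, on an open cone of parameters. The lower bound holds for every split group and every regular direction. It comes from a symmetric point of the Toda manifold at which many turning points occur at once.

\subsection{Set-up and main results}
Let $\fa$ be the Lie algebra of $A$. We identify it with its dual by an invariant inner product, which for a classical group is the trace form. Let $\alpha_1,\dots,\alpha_r$ be the simple roots, and put
\[
c(G)=\tfrac12\sum_{\alpha>0}\bigl(\operatorname{ht}(\alpha)-1\bigr),\qquad r_-=\dim\{x\in\fa\mid w_0x=-x\}.
\]
For $\SL(n,\R)$ we have $c(G)=n(n-1)(n-2)/12$ and $r_-=\lfloor n/2\rfloor$. In types $B_r$ and $C_r$ we have $c(G)=r(r-1)(4r+1)/12$ and $r_-=r$. Throughout, $\Omega$ is a compact set of regular elements of $\fa$, $\nu\in\Omega$, and $T$ is large. Implied constants may depend on $G$, $\psi$, $\Omega$ and $\eps$.

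\begin{thm}\label{main}
The Jacquet integral satisfies the following bounds.
\begin{enumerate}
\item[(i)] For every $G$ and every $\Omega$, we have $\|W_{T\nu}\|_\infty\gg T^{c(G)+r_-/6}$.
\item[(ii)] Let $G$ be of type $B_r$ or $C_r$. There is a nonempty open cone in $\fa$ such that $\|W_{T\nu}\|_\infty\ll T^{c(G)+r/6+\eps}$ whenever $\Omega$ lies in this cone. There we therefore have
\[
\|W_{T\nu}\|_\infty=T^{r(4r^2-3r+1)/12+o(1)}.
\]
\item[(iii)] Let $G=\SL(n,\R)$. For every $\Omega$ we have $\|W_{T\nu}\|_\infty\ll T^{c(G)+\lfloor n/2\rfloor/2}$. On a nonempty open cone we have $\|W_{T\nu}\|_\infty\ll T^{c(G)+(n-1)/6+\eps}$.
\item[(iv)] Let $G=\SL(n,\R)$ and $\nu_j=2\cos\frac{(2j-1)\pi}{2n}$. Then $\|W_{T\nu}\|_\infty\gg T^{c(G)+\lfloor (n-1)/2\rfloor/4}$.
\item[(v)] Let $G=\SL(3,\R)$. For every $\Omega$ we have $\|W_{T\nu}\|_\infty\ll T^{3/4+\eps}$.
\end{enumerate}
\end{thm}

The first bound in (iii) has the same shape as the theorem of \cite{FT}. Together with (i), it shows that for $\SL(n,\R)$ the excess over $c(G)$ has order exactly $n$ in every regular direction. Part (iv) shows that (i) is not always sharp when $n\geq3$ is odd or $n\geq 8$. For $n=3$ it recovers the lower bound of \cite{BT}, which is optimal by (v). We do not determine the exact exponent for $\SL(n,\R)$ with $n\ge4$, or in types $B_r$ and $C_r$ outside the cone. The cone consists of parameters whose coordinates decrease rapidly.

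The upper bounds come from a general statement about the Toda manifold. Let $\mathfrak g=\mathfrak k+\fp$ be the Cartan decomposition. Choose nonzero vectors $X_i\in\fp\cap(\mathfrak g_{\alpha_i}+\mathfrak g_{-\alpha_i})$ that are permuted by the diagram automorphisms. Put
\[
L(b,p)=p+\sum_{i=1}^r b_iX_i,\qquad
\cZ_\nu=\{(b,p)\in[0,\infty)^r\times\fa\mid L(b,p)\text{ is $K$-conjugate to }\nu\}.
\]
The set $\cZ_\nu$ is compact. Write $be^{\alpha(\xi)}=(b_ie^{\alpha_i(\xi)})_i$, and define
\[
\Lambda_{b,\nu}=\{(\xi,p)\in T^*\fa\mid (be^{\alpha(\xi)},p)\in\cZ_\nu\}.
\]
This is a Lagrangian submanifold. If $z=(b,p)\in\cZ_\nu$, then near $(0,p)$ it has a generating family $F(\xi,\theta)$ with $\theta\in\R^d$. We set
\[
\sigma(z)=\frac d2-\beta\bigl(F(0,\cdot)\bigr),\qquad \sigma(\Omega)=\max_{\nu\in\Omega}\,\max_{z\in\cZ_\nu}\sigma(z),
\]
where $\beta(f)$ is the minimal exponent of the complex singularity $f$. These notions are recalled in Section~\ref{sec:exponents}.

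\begin{thm}\label{thm:upper}
For every $G$ and every $\Omega$, we have $\|W_{T\nu}\|_\infty\ll T^{c(G)+\sigma(\Omega)+\eps}$.
\end{thm}

The singularities that occur have corank growing with $r$, so they are not on any list of normal forms. We need an estimate that holds for all of them and is uniform in the parameters.

\begin{thm}\label{thm:uniform}
Let $F(\theta,y)$ be a smooth real function near $(\theta_0,y_0)$. Suppose that $f=F(\cdot,y_0)$ is analytic and that $\theta_0$ is an isolated critical point of its complexification. Then there are neighborhoods $U$ of $\theta_0$ and $Y$ of $y_0$ with the following property. For every $\eps>0$ there is an integer $M$ such that
\[
\Bigl|\int e^{iTF(\theta,y)}a(\theta)\,d\theta\Bigr|\ll T^{-\beta(f)+\eps}\,\|a\|_{C^M}
\quad\text{for all } y\in Y,\ a\in C_c^\infty(U),\ T\geq1 .
\]
\end{thm}

Arnold asked whether the rate of decay of an oscillatory integral is stable under perturbation of the phase. This holds for simple singularities by Duistermaat \cite{Du} and in two variables by Karpushkin \cite{Ka}, but Varchenko \cite{Va} showed that it fails in general. Theorem~\ref{thm:uniform} says that the rate predicted by the complex singularity is always stable. We deduce it from the restriction theorem of Musta\c{t}\u{a} and Popa \cite{MP} by taking high moments. We have not found it in the literature in this generality.

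Section~\ref{sec:whittaker} relates the size of $W_{T\nu}$ to the singularities of the Toda manifold and gives an application to cusp forms. Theorem~\ref{thm:uniform} is proved in Section~\ref{sec:uniform}, and the lower bounds in Section~\ref{sec:lower}. Section~\ref{sec:formula} constructs a correspondence that lowers the rank by one. The upper bounds of Theorem~\ref{main} are proved in Sections~\ref{sec:cone} and~\ref{sec:corank}. One lemma from Section~\ref{sec:whittaker} is postponed to Section~\ref{sec:mass}.

\section{Whittaker functions and the Toda manifold}\label{sec:whittaker}

\subsection{Singularity exponents}\label{sec:exponents}
Let $f$ be a nonconstant holomorphic germ at a point, and let $b_f(s)$ be the local Bernstein--Sato polynomial of $f$ minus its value there. The \emph{minimal exponent} $\beta(f)>0$ is the negative of the largest root of $b_f(s)/(s+1)$. It is $\infty$ at a noncritical point. We use three facts.
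\begin{enumerate}
\item[(E1)] At isolated critical points, $\beta(f(w)+g(w'))=\beta(f)+\beta(g)$, and $\beta(w^m)=1/m$ for $m\geq2$. See \cite[Vol.~II, \S13]{AGV}; in this case $\beta$ is the smallest spectral number, normalized as in these formulas.
\item[(E2)] If a polynomial $f$ is nonconstant on an affine subspace $Y$ through the point, then $\beta(f)\geq\beta(f|_Y)$ \cite[Theorem E]{MP}.
\item[(E3)] In an algebraic family of nonconstant polynomials with a marked point, $\beta$ is lower semicontinuous \cite[Theorem E]{MP}.
\end{enumerate}
For an isolated critical point in $d$ variables put $\sigma(f)=d/2-\beta(f)$. This does not change if we add squares of new variables, change coordinates, or multiply $f$ by a nonzero constant. If the Hessian has corank $k\geq1$, then $\sigma(f)<k/2$. If the corank is at most $1$ and the Milnor number is $m$, then $\sigma(f)=\frac12-\frac1{m+1}$.

Suppose that $f_m\to f$ uniformly near $0\in\C^d$, that each $f_m$ is critical at $0$, and that the critical point of $f$ is isolated. The Milnor numbers of the $f_m$ are eventually at most that of $f$, so these germs are determined by jets of a fixed order. By (E3),
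\begin{equation}\label{eq:semi}
\sigma(f_m)\leq\sigma(f)\quad\text{for large }m.
\end{equation}

A \emph{generating family} of a Lagrangian germ in $T^*\fa$ is a function $F(\xi,\theta)$ such that the equations $\partial_\theta F=0$ have independent differentials and $(\xi,\partial_\xi F)$ parametrizes the germ on their zero set. Two generating families of one germ are stably equivalent \cite[Vol.~I, \S19]{AGV}. Hence $\sigma(F(0,\cdot))$ depends only on the germ.

Let $P_1=|\cdot|^2,P_2,\dots,P_r$ be homogeneous generators of the Weyl-invariant polynomials on $\fa$, extended to $K$-invariant polynomials on $\fp$. The Toda Hamiltonians are $H_j(x,p)=P_j(L(e^{\alpha(x)},p))$. The first is
\[
H_1=|p|^2+V(x),\qquad V(x)=\sum_i|X_i|^2e^{2\alpha_i(x)}.
\]
Let $\Lambda_\nu\subset T^*\fa$ be the level set $H_j=P_j(\nu)$. By Kostant \cite{Ko2}, the $H_j$ Poisson commute and have independent differentials, and their flows define a simply transitive action $(t,z)\mapsto t\cdot z$ of $\R^r$ on $\Lambda_\nu$. We write $dt$ for the resulting measure on $\Lambda_\nu$.

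If $b=e^{\alpha(x)}$, then $\Lambda_{b,\nu}$ is $\Lambda_\nu$ in the coordinate $\xi$ centered at $x$. If some $b_i$ vanish, we get the Toda system of a Levi subgroup. The differentials remain independent there, by Kostant's theorem for that subgroup and the regularity of $\nu$. Thus $\Lambda_{b,\nu}$ depends analytically on $(b,\nu)$, up to and including the boundary. Its fiber over $\xi=0$ is finite even over $\C$, because the leading forms in $p$ of its equations are the $P_j(p)$, whose only common zero is $0$.

Let $z=(b,p_0)\in\cZ_\nu$. For all but finitely many $\kappa\in\R$, the function $\eta=p-\kappa\xi$ is a local coordinate on $\Lambda_{b,\nu}$ at $(0,p_0)$. There is then an analytic function $S$ near $p_0$ such that
\begin{equation}\label{eq:chart}
\Lambda_{b,\nu}=\{\xi=\nabla S(\eta)\}\quad\text{near }(0,p_0).
\end{equation}
A generating family is $\langle\xi,\eta\rangle+\kappa|\xi|^2/2-S(\eta)$, so $\sigma(z)=\sigma(S)$. The Milnor number of $S$ is the length of the fiber at $p_0$. The kernel of its Hessian is the space of vertical tangent vectors of $\Lambda_{b,\nu}$, and we call its dimension the \emph{corank} of $z$. By \eqref{eq:semi}, $\sigma(z)$ is upper semicontinuous, so the maximum $\sigma(\Omega)$ exists.

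\subsection{Jacquet integrals for $\SL(2)$}
In rank one, the normalized Whittaker function is a constant multiple of $K_{iT}(Te^x)/|\Gamma(iT)|$, and the Toda manifold is the curve $p^2+e^{2x}=1$. Near $p=0$ we have $x=\frac12\log(1-p^2)$, so $S(p)=-p^3/6+\cdots$ and $\sigma=1/6$. This agrees with the classical estimate $K_{iT}(T)\asymp T^{-1/3}e^{-\pi T/2}$. We shall see that in types $B_r$ and $C_r$ there are $r$ such turning points at one place, and that on the cone nothing worse occurs.

\subsection{Jacquet integrals in higher rank}
Put $h=1/T$, and define $\rho^\vee\in\fa$ by $\alpha_i(\rho^\vee)=1$. Let $\mathbf c(\mu)$ be the integral \eqref{eq:jacquet} with $g=1$ and $\psi=1$. The Gindikin--Karpelevich formula gives $|\mathbf c(T\nu)|\asymp T^{-\dim N/2}$. Define
\[
\Psi(x)=|\mathbf c(T\nu)|^{-1}e^{-\langle\rho,x'\rangle}\,W_{T\nu}(\exp x'),\qquad x'=x+x_\psi+(\log T)\rho^\vee,
\]
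where $x_\psi\in\fa$ is a constant that absorbs the choice of $\psi$. Then
\begin{equation}\label{eq:WPsi}
|W_{T\nu}(\exp x')|\asymp T^{c(G)}e^{\langle\rho,x\rangle}|\Psi(x)|.
\end{equation}
The invariant differential operators on $G/K$ give the quantum Toda equations \cite{Ko1}
\[
Q_j\Psi=0,\qquad 1\leq j\leq r.
\]
Here $Q_j$ is a polynomial in $h$, $e^{\alpha_i(x)}$ and $-ih\partial_x$, with semiclassical principal symbol $H_j-P_j(\nu)$, and $Q_1=-h^2\Delta+V-|\nu|^2$. We write $\Op$ for a properly supported semiclassical quantization, and use the standard calculus as in \cite{Zw}.

The next lemma says that the mass of $\Psi$ is spread evenly over $\Lambda_\nu$. Its proof is in Section~\ref{sec:mass}.

\begin{lem}\label{lem:mass}
There is a constant $C_0$ such that the following statements hold.
\begin{enumerate}
\item[(a)] For all $x$, we have $\|\Psi\|_{L^2(B(x,1))}\ll e^{|x|/\log T}$.
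\item[(b)] If $V(x)\geq C_0$, then $|\Psi(x)|\ll_M (T^2V(x))^{-M}e^{|x|/\log T}$ for every $M$.
\item[(c)] Let $J(\nu)=|\det(\partial P_j/\partial p_k)(\nu)|$. For $\chi$ in a bounded subset of $C_c^\infty(T^*\fa)$,
\[
\langle\Op(\chi)\Psi,\Psi\rangle=J(\nu)\int_{\Lambda_\nu}\chi\,dt+O(h\log T).
\]
\end{enumerate}
\end{lem}

Fix $b_0\in[0,\infty)^r$ and $\nu_0\in\Omega$. Let $p_1,\dots,p_s$ be the points with $(b_0,p_l)\in\cZ_{\nu_0}$; there may be none. Choose one $\kappa$ that works in \eqref{eq:chart} at all of them. We obtain analytic functions $S_l(\eta;b,\nu)$ for $(\eta,b,\nu)$ near $(p_l,b_0,\nu_0)$. Let $U_l$ be small disjoint neighborhoods of the $p_l$, and let $\omega\in C_c^\infty(\fa)$ be real, equal to $1$ near $0$, and of sufficiently small support. For $(b,\nu)$ close to $(b_0,\nu_0)$, with $b=e^{\alpha(x)}$, put
\[
v(\xi)=e^{-i\kappa|\xi|^2/2h}\omega(\xi)\Psi(x+\xi),\qquad
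\widehat v(\eta)=(2\pi h)^{-r/2}\int e^{-i\langle\xi,\eta\rangle/h}v(\xi)\,d\xi .
\]

\begin{lem}\label{lem:form}
We have $\widehat v=\sum_l e^{-iS_l/h}a_l+R$ with $a_l\in C_c^\infty(U_l)$, where for every $M$
\[
\|a_l\|_{C^M}\ll_M e^{|x|/\log T},\qquad \|R\|_{L^1}+\|R\|_{L^2}\ll_M h^Me^{|x|/\log T}.
\]
\end{lem}

\begin{proof}
This is the usual characterization of Lagrangian distributions by iterated regularity \cite[\S25.1]{Ho}. We recall the argument to show its uniformity. In the coordinate $\xi$, the operators $Q_j$ depend polynomially on $b$, so all their coefficients are uniformly bounded with their derivatives. Away from $\Lambda_{b,\nu}$ one of the $Q_j$ is elliptic, and $Q_1$ is elliptic for large $p$. With Lemma~\ref{lem:mass}(a), this bounds the part $R$ of $\widehat v$ that lies outside suitable compact subsets of the $U_l$.

A compactly supported symbol that vanishes on $\Lambda_{b,\nu}$ is a combination of the $H_j-P_j(\nu)$. Its quantization therefore has the form $\sum_jB_jQ_j+hB_0$, with bounded pseudodifferential operators $B_j$. Symbols that vanish on $\Lambda_{b,\nu}$ are closed under the Poisson bracket. By induction on $M$, a product of $M$ such operators, applied to $\omega\Psi(x+\cdot)$, has $L^2$ norm $O(h^Me^{|x|/\log T})$. Apply this to localizations of the symbols $\xi_j-\partial_jS_l(\eta)$, which act on $e^{iS_l/h}\widehat v$ as $ih\,\partial/\partial\eta_j$. All Sobolev norms of $a_l$ are then $O(e^{|x|/\log T})$.
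\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Suppose first that $V(x)\leq C_0$. Then $(b,\nu)$ lies in a compact set, and we may assume that it is close to a fixed point $(b_0,\nu_0)$. Fourier inversion gives
\[
\Psi(x)=(2\pi h)^{-r/2}\sum_l\int e^{-iTS_l(\eta;b,\nu)}a_l(\eta)\,d\eta+O(e^{|x|/\log T}).
\]
Theorem~\ref{thm:uniform}, with parameter $y=(b,\nu)$, shows that $|\Psi(x)|\ll T^{\sigma(\Omega)+\eps}e^{|x|/\log T}$. For $V(x)\geq C_0$ we use Lemma~\ref{lem:mass}(b). Since $\rho$ is a strictly positive combination of the simple roots, there are $c,C>0$ with $\langle\rho,x\rangle\leq-c|x|+C\log(2+V(x))$. The theorem now follows from \eqref{eq:WPsi}.
\end{proof}

The same representation gives lower bounds.

\begin{prop}\label{prop:lower}
Let $z=(b,p_0)\in\cZ_\nu$ with all $b_i>0$, and let $m\geq3$. Suppose that $\fa=\fa'\oplus\fa''$ with $\dim\fa'=k$, and that the function $S$ of \eqref{eq:chart} satisfies
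\begin{equation}\label{eq:flat}
S(p_0+\eta'+\eta'')-S(p_0)\ll|\eta'|^m+|\eta''|^2
\end{equation}
for small $\eta'\in\fa'$ and $\eta''\in\fa''$. Then $\|W_{T\nu}\|_\infty\gg T^{c(G)+k(1/2-1/m)}$. This is uniform over compact families of such $(z,\nu)$ for which \eqref{eq:flat} is uniform.
\end{prop}

\begin{proof}
Let $a$ be the amplitude of Lemma~\ref{lem:form} near $p_0$. Apply Lemma~\ref{lem:mass}(c) to the symbol $\omega(\xi)^2\varphi(p-\kappa\xi)$, with $\varphi$ supported close to $p_0$. We find that $\int\varphi|a|^2d\eta=J(\nu)\int\varphi\,dt+o(1)$. The measure $dt$ has a smooth positive density in the coordinate $\eta$, and $a$ is bounded in $C^1$. Hence $|a(p_0)|\gg1$.

Fix a nonzero bump function $\varphi_0\geq0$ and a small $\delta>0$, and put
\[
\varphi_h(p_0+\eta'+\eta'')=\varphi_0\Bigl(\frac{\eta'}{\delta h^{1/m}}+\frac{\eta''}{\delta h^{1/2}}\Bigr).
\]
By \eqref{eq:flat}, the phase $S/h$ varies by $O(\delta^2)$ on the support of $\varphi_h$. Therefore
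\[
h^{-r/2}\Bigl|\int\varphi_h\widehat v\,d\eta\Bigr|\gg h^{-r/2}h^{k/m}h^{(r-k)/2}=T^{k(1/2-1/m)}.
\]
The left side is the integral of $v$ against a kernel whose $L^1$ norm does not depend on $h$, so it is $O(\|v\|_\infty)$. We conclude by \eqref{eq:WPsi}.
\end{proof}

\subsection{Application: cusp forms on $\GL(n)$}
\begin{cor}
Let $\phi$ be an $L^2$-normalized Hecke--Maass cusp form for $\SL(n,\Z)$ with spectral parameter $T\nu$, where $\nu\in\Omega$. Then
\[
\|\phi\|_\infty\gg T^{\,n(n-1)(n-2)/12+\lfloor n/2\rfloor/6-\eps}.
\]
\end{cor}

\begin{proof}
We follow the reduction in \cite{BT}. The first Whittaker coefficient of $\phi$ is $\rho_\phi W_{T\nu}$ for a scalar $\rho_\phi$. It is an integral of $\phi$ against a character over a compact quotient of $N$, so $\|\phi\|_\infty\geq|\rho_\phi|\,\|W_{T\nu}\|_\infty$. Rankin--Selberg theory and Stade's formula \cite{St} give $|\rho_\phi|^{2}\asymp L(1,\phi,\operatorname{Ad})^{-1}$, and $L(1,\phi,\operatorname{Ad})\ll T^\eps$ by \cite{Li}. Now apply Theorem~\ref{main}(i).
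\end{proof}

\section{Uniform stationary phase}\label{sec:uniform}
We begin with a known estimate for a single phase, which goes back to Malgrange \cite{Mal}. We include a proof because we need it for critical points that are not isolated.

\begin{lem}\label{lem:single}
Let $\Phi$ be a real polynomial and $\mathcal K$ a compact set. Suppose that the minimal exponent of $\Phi$ is at least $\beta$ at every point of $\mathcal K$. Then there is an integer $M$ such that $\int e^{iT\Phi}A\ll T^{-\beta+1}\|A\|_{C^M}$ for all smooth $A$ supported in $\mathcal K$ and all $T\geq1$.
\end{lem}

\begin{proof}
By the uniform boundedness principle and a partition of unity, it is enough to treat one fixed $A$, supported near a critical point at which $\Phi=0$. The distribution $(\Phi+i0)^s$ is meromorphic in $s$, is holomorphic for $\operatorname{Re}s\geq0$, and equals $1$ at $s=0$. Locally it satisfies Bernstein's equation
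\[
(s+1)\widetilde b(s)\,(\Phi+i0)^s=D(s)(\Phi+i0)^{s+1},
\]
where $D(s)$ is a differential operator and the roots of $\widetilde b$ are at most $-\beta$.

Suppose there are poles with $\operatorname{Re}s>-\beta$, and let $s_0$ be one with largest real part. The right side is holomorphic at $s_0$, and $\widetilde b(s_0)\neq0$, so $s_0=-1$. At $s=-1$ the right side is $D(-1)1$. This function vanishes, as one sees from the equation on the set $\Phi\neq0$. So there is no pole at $-1$ either, a contradiction.

The integral $I(T)=\int e^{iT\Phi}A$ has an asymptotic expansion in terms $T^{-\gamma}(\log T)^j$ with $\gamma>0$; see \cite{Mal} or \cite[Vol.~II, \S6]{AGV}. For small $\operatorname{Re}s>0$ we have
\[
\int_0^\infty T^{s-1}I(T)\,dT=\Gamma(s)e^{i\pi s/2}\bigl\langle(\Phi+i0)^{-s},A\bigr\rangle.
\]
Every term of the expansion produces a pole at $s=\gamma$. Hence $\gamma\geq\beta$ for all of them.
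\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
By finite determinacy and the versality theorem \cite[Vol.~I, \S\S6, 8]{AGV}, we can change the coordinates $\theta$, smoothly in $y$, so that $F=P(\theta,\lambda(y))+c(y)$. Here $P(\theta,\lambda)$ is a real polynomial, $\lambda\in\R^e$, $\lambda(y_0)=0$, and $P(\cdot,0)$ is equivalent to $f$. It thus suffices to estimate
\[
I(\lambda)=\int e^{iTP(\theta,\lambda)}a(\theta)\,d\theta .
\]
Put $\beta=\beta(f)$. By (E3) there are bounded neighborhoods $U$ of $\theta_0$ and $Y_1$ of $0$ such that, for $\lambda\in\overline{Y_1}$, every critical point of $P(\cdot,\lambda)$ in $\overline U$ is isolated and has minimal exponent at least $\beta$.

Choose $\varphi\in C_c^\infty(Y_1)$ with $\varphi\geq0$ and $\varphi=1$ on a neighborhood $Y_2$ of $0$. For an integer $\ell\geq1$, the moment $\int|I|^{2\ell}\varphi\,d\lambda$ is an oscillatory integral with polynomial phase
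\[
\Phi=\sum_{j=1}^{\ell}\bigl(P(\theta_j,\lambda)-P(\theta_j',\lambda)\bigr).
\]
At a critical point of $\Phi$, restrict to the subspace on which $\lambda$ is constant. The restriction is a sum of $2\ell$ isolated singularities in separate variables, so its minimal exponent is at least $2\ell\beta$ by (E1). By (E2), the same bound holds for $\Phi$. Lemma~\ref{lem:single} gives an $M=M(\ell)$ such that
\[
\int_{Y_2}|I(\lambda)|^{2\ell}\,d\lambda\ll_\ell T^{-2\ell\beta+1}\quad\text{whenever }\|a\|_{C^M}\leq1 .
\]

Let $\lambda_1$ lie in a smaller neighborhood of $0$, and put $B=|I(\lambda_1)|$. Since $I\ll1$ and $\nabla I\ll T$, we have $|I|\geq B/2$ on a ball in $Y_2$ of radius $\gg B/T$. Hence $B^{2\ell+e}\ll_\ell T^{-2\ell\beta+1+e}$. Taking $\ell$ large proves the theorem.
\end{proof}

\section{Parts (\textnormal{i}) and (\textnormal{iv}) of Theorem~\ref{main}}\label{sec:lower}

\begin{proof}[Proof of part (i)]
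Consider the involution $\iota(x,p)=(-w_0x,w_0p)$ of $T^*\fa$, which reverses the symplectic form. The map $-w_0$ is induced by a diagram automorphism, and this automorphism permutes the $X_i$. There is also an automorphism, given by an element of the adjoint torus, that fixes $\fa$ and sends every $X_i$ to $-X_i$. The product of these two maps with $-1$ sends the matrix $L$ attached to $(x,p)$ to the one attached to $\iota(x,p)$. It acts on $\fa$ by $w_0$, so it preserves the invariant polynomials. Hence $H_j\circ\iota=H_j$ for all $j$.

It follows that $\iota$ preserves $\Lambda_\nu$ and reverses all the flows: $\iota(t\cdot z)=(-t)\cdot\iota(z)$. After identifying $\Lambda_\nu$ with $\R^r$, we can write $\iota(t)=t_0-t$. So $\iota$ has exactly one fixed point $z_\nu$ on $\Lambda_\nu$, and acts by $-1$ on the tangent space there. By the implicit function theorem, $z_\nu$ depends continuously on $\nu$.

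The $(-1)$-eigenspace of $\iota$ on $T^*\fa$ has dimension $r$, so it equals this tangent space. Its vertical part is
\[
\fa'=\{p\in\fa\mid w_0p=-p\}.
\]
Thus the Hessian of $S$ at $z_\nu$ has kernel $\fa'$, and \eqref{eq:flat} holds with $m=3$ and $k=r_-$, uniformly in $\nu$. Proposition~\ref{prop:lower} completes the proof.
\end{proof}

For $\SL(n,\R)$ we normalize the $X_i$ so that $L(b,p)$ is the symmetric tridiagonal matrix with diagonal entries $p_i$ and off-diagonal entries $b_i$. Then $z_\nu$ is the matrix with spectrum $\nu$ that is also symmetric about its antidiagonal. We shall need a second involution, which preserves the symplectic form:
\begin{equation}\label{eq:tau}
\tau(x,p)=\bigl((-x_{n+1-i})_i,\ (-p_{n+1-i})_i\bigr).
\end{equation}
It changes the sign of the spectrum of $L$.

\begin{proof}[Proof of part (iv)]
Take $b=(1,\dots,1)$ and $p_0=(1,0,\dots,0,-1)$. With $\vartheta_j=(2j-1)\pi/2n$, the vector $\bigl(\cos((i-\frac12)\vartheta_j)\bigr)_i$ is an eigenvector of $L(b,p_0)$ with eigenvalue $2\cos\vartheta_j$. So $z=(b,p_0)$ lies in $\cZ_\nu$. Both $z$ and $\Lambda_\nu$ are preserved by $\tau$.

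Let $\fa'$ be the space of $\eta\in\fa$ with $\eta_i=\eta_{n+1-i}$ for all $i$. It is the $(-1)$-eigenspace of $\tau$, and has dimension $\lfloor(n-1)/2\rfloor$. Let $\fa''$ be the $(+1)$-eigenspace. If we add $\eta\in\fa'$ to the diagonal of $L$, the first variation of the $j$-th eigenvalue is proportional to
\[
\sum_i\eta_i\bigl(1+\cos((2i-1)\vartheta_j)\bigr).
\]
This is zero, because $\sum_i\eta_i=0$ and the cosine changes sign under $i\mapsto n+1-i$. So $\fa'$ lies in the kernel of the Hessian of $S$.

The chart \eqref{eq:chart} is $\tau$-equivariant, so $S(p_0+\eta'+\eta'')$ is even in $\eta'$. Hence
\[
S(p_0+\eta'+\eta'')-S(p_0)\ll|\eta''|^2+|\eta'|^2|\eta''|+|\eta'|^4\ll|\eta'|^4+|\eta''|^2.
\]
Apply Proposition~\ref{prop:lower} with $m=4$.
\end{proof}

\section{Formula for removing an eigenvalue}\label{sec:formula}
\subsection{Notation}
From now on $L(b,p)$ is a tridiagonal matrix of size $n$, as in Section~\ref{sec:lower}. We call it \emph{irreducible} if all $b_i>0$. In that case its spectrum is simple.

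In type $A$ we drop the trace condition and work on $T^*\R^n$. This multiplies the Toda manifold by a line that is a graph over its base, so $\sigma$ and the corank do not change. They also do not change if we translate the spectrum or multiply it by a positive constant.

For $n=2r+1$ and $n=2r$, the fixed space of \eqref{eq:tau} is the phase space of type $B_r$ and $C_r$, respectively. Here $b_i=b_{n-i}$, and $L(b,p)$ is the element of $\fp$ in the standard representation, up to the signs of its off-diagonal entries and a translation of $x$. The coefficients of its characteristic polynomial generate the invariants. The spectrum consists of $\pm\nu_1,\dots,\pm\nu_r$, together with $0$ if $n$ is odd.

\subsection{The correspondence}
The next lemma uses the Darboux transformation of a Jacobi matrix. Its generating function \eqref{eq:Phi} is a real form of the recursion kernel in Givental's integral \cite{Gi}, \cite{GKLO}.

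\begin{lem}\label{lem:corr}
Let $z=(b,p_0)$ be of type $A$ with $n\geq2$, or of type $B_r$ or $C_r$ with $r\geq2$. Suppose that the largest eigenvalue $\lambda$ of $L(z)$ is simple. Then there is a point $z'=(b',p_0')$ of the same type and of rank one less, and an analytic Lagrangian correspondence $C$ between the two phase spaces, defined near $((0,p_0),(0,p'_0))$, with the following properties.
\begin{enumerate}
\item[(a)] Put $L=L(be^{\alpha(\xi)},p)$ and $L'=L(b'e^{\alpha(\xi')},p')$. On $C$, the quotient $\det(E-L)/\det(E-L')$ equals $E-\lambda$ in type $A$, and $E^2-\lambda^2$ in types $B$ and $C$.
\item[(b)] The projection of $C$ to $(\xi,p)$ is an immersion. The projection to $(\xi',p')$ is a submersion.
\item[(c)] Let $z_m\to z$. After passing to a subsequence, the data $(z_m',C_m)$ converge to data for $z$ that satisfy \textup{(a)} and \textup{(b)}. The $C_m$ converge as complex submanifolds of a fixed neighborhood.
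\end{enumerate}
\end{lem}

\begin{proof}
\emph{Type $A$.} For parameters $u,v\in[0,\infty)^{n-1}$ put $U_i=u_ie^{2(\xi_i-\xi'_i)}$ and $V_i=v_ie^{2(\xi'_i-\xi_{i+1})}$, with $U_n=V_0=0$. Define
\begin{equation}\label{eq:Phi}
\Phi(\xi,\xi')=\lambda\Bigl(\sum_{i=1}^n\xi_i-\sum_{i=1}^{n-1}\xi'_i\Bigr)-\frac12\sum_{i=1}^{n-1}(U_i-V_i).
\end{equation}
Let $C$ be given by $p=\partial_\xi\Phi$ and $p'=-\partial_{\xi'}\Phi$, that is,
\[
p_i=\lambda-U_i-V_{i-1},\qquad p'_i=\lambda-U_i-V_i .
\]
Let $B$ be the $(n-1)\times n$ matrix with $B_{i,i}=\sqrt{U_i}$, $B_{i,i+1}=-\sqrt{V_i}$, and other entries zero. If $b_i^2=u_iv_i$ and $b_i'^{\,2}=v_iu_{i+1}$, then
\[
L=\lambda-B^tB,\qquad L'=\lambda-BB^t .
\]
This proves (a). Since $\lambda$ is simple, $B$ has rank $n-1$. The rank of such a bidiagonal matrix depends only on which entries vanish, and $\partial_\xi\partial_{\xi'}\Phi$ has the same zero entries as $B$. This proves (b).

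If $L(z)$ is irreducible, with positive eigenvector $\phi$ for $\lambda$, we take $u_i=b_i\phi_{i+1}/\phi_i$ and $v_i=b_i\phi_i/\phi_{i+1}$. These parameters are bounded, since $u_i+v_{i-1}=\lambda-(p_0)_i$. If $L(z)$ is reducible, we approximate it by irreducible matrices and take a limit point of their parameters. The same boundedness gives (c), because \eqref{eq:Phi} is analytic in $(u,v,\lambda)$.

\emph{Types $B$ and $C$.} Changing the signs of $p$, $p'$ and $\Phi$ gives a correspondence that removes the smallest eigenvalue. Remove first $\lambda$ and then $-\lambda$. The composite is a Lagrangian correspondence $\widetilde C$ between $T^*\R^n$ and $T^*\R^{n-2}$ that satisfies (a), (b) and (c). We claim that it is invariant under $\tau\times\tau$.

Consider first irreducible matrices, with off-diagonal entries $e^{x_i-x_{i+1}}$. For an eigenvalue $E$ with eigenvector $\phi$, put
\[
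R(E)=|\phi_n/\phi_1|\,e^{x_1+x_n}.
\]
These are Moser's angle variables \cite{Mo}. The eigenvalues and the numbers $R(E)$ determine $(x,p)$. Indeed, let $\Pi$ be the characteristic polynomial. For a unit eigenvector, $|\phi_1\phi_n|=\prod_ib_i/|\Pi'(E)|$. So $\phi_1^2$ is proportional to $(|\Pi'(E)|R(E))^{-1}$. This spectral measure determines the matrix, and then $R$ determines $x_1+x_n$.

In one step of the correspondence we may choose the position $x'$ so that $U_i=e^{2(x_i-x_i')}$ and $V_i=e^{2(x'_i-x_{i+1})}$. For $E\neq\lambda$, the eigenvector $\phi'=B\phi$ of $L'$ satisfies
\[
\sqrt{U_1}\,\phi'_1=(\lambda-E)\phi_1,\qquad -\sqrt{V_{n-1}}\,\phi'_{n-1}=(\lambda-E)\phi_n .
\]
Hence $R(E)$ is the same for $L$ and $L'$. So $\widetilde C$ simply forgets the eigenvalues $\pm\lambda$ and their angle variables. The involution $\tau$ acts by $(E,R)\mapsto(-E,1/R)$, and the claim follows for irreducible matrices. It follows in general by approximating $z$ with irreducible $\tau$-fixed points.

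Let $C$ be the fixed locus of $\tau\times\tau$ on $\widetilde C$. Splitting the tangent spaces into eigenspaces shows that $C$ is Lagrangian in the product of the fixed spaces and satisfies (b). Properties (a) and (c) are inherited from $\widetilde C$.
\end{proof}

\section{Part (\textnormal{ii}) of Theorem~\ref{main}}\label{sec:cone}
We show that adding one eigenvalue far from the others increases $\sigma$ by at most $1/6$. The following lemma separates the two scales.

\begin{lem}\label{lem:scales}
Let $g_m(w)\to g(w)$ and $f_m(w,\theta)\to f(w,\theta)$ be holomorphic functions that converge uniformly near the origin, and let $\delta_m\to0$ with $\delta_m>0$. Suppose that $F_m=g_m+\delta_mf_m$ is critical at the origin. Suppose also that $g$ has Milnor number at most $2$, and that the critical point of $f(0,\cdot)$ at the origin is isolated. Then
\[
\sigma(F_m)\leq\tfrac16+\sigma(f(0,\cdot))\quad\text{for large }m.
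\]
\end{lem}

\begin{proof}
Move $\delta_mf_m(w,0)$ into $g_m$ and subtract constants. We may then assume that $f_m(w,0)=0$, and that $g_m$ vanishes and is critical at $0$. By the splitting lemma there are coordinates $w_1,\dots,w_d$, converging with $m$, in which
\[
g_m=A_mw_1^2+B_mw_1^3+O(w_1^4)+w_2^2+\dots+w_d^2 .
\]
The hypothesis on $g$ gives $|A_m|+|B_m|\gg1$. Define $s_m>0$ by $\max(|A_m|s_m^2,|B_m|s_m^3)=\delta_m$. Then $s_m\to0$ and $s_m^4/\delta_m\to0$.

Replace $w_1$ by $s_mw_1$, and $w_j$ by $\delta_m^{1/2}w_j$ for $j\geq2$. Along a subsequence of any given subsequence, $F_m/\delta_m$ converges to
\[
Aw_1^2+Bw_1^3+w_2^2+\dots+w_d^2+f(0,\theta),\qquad \max(|A|,|B|)=1.
\]
By (E1), this limit has $\sigma\leq\frac16+\sigma(f(0,\cdot))$. Now apply \eqref{eq:semi}.
\end{proof}

\begin{prop}\label{prop:step}
Consider one of the types in Lemma~\ref{lem:corr}. Let $\Omega'$ be a compact set of regular parameters of the same type and of rank one less. There is a $\delta_0>0$ such that
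\[
\sigma(z)\leq\sigma(\Omega')+\tfrac16
\]
for all $z\in\cZ_\nu$, whenever $\nu=(1,\delta\nu')$ with $\nu'\in\Omega'$ and $0<\delta<\delta_0$.
\end{prop}

\begin{proof}
Suppose that the bound fails for points $z_m$ with parameters $\nu_m=(1,\delta_m\nu'_m)$ and $\delta_m\to0$. Apply Lemma~\ref{lem:corr} with $\lambda=1$. Then $z'_m=\delta_mz_m''$ with $z''_m\in\cZ_{\nu'_m}$. After passing to a subsequence, we have $z_m\to z$, $z''_m\to z''$, $\nu'_m\to\nu'$ and $C_m\to C$. In particular $z'_m\to0$.

Choose generating families $\Phi_m(\xi,\xi',\theta_1)$ of $C_m$, and $F'_m(\xi',\theta_2)$ of the Toda manifold at $z_m''$. We can arrange that they converge, by using in each case the chart \eqref{eq:chart} with one $\kappa$ that is suitable for the limit. The Toda manifold at $z_m'$ is obtained from the one at $z''_m$ by multiplying the momenta by $\delta_m$. So it is generated by $\delta_mF'_m$.

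By Lemma~\ref{lem:corr}(b), the composition of $C_m$ with this manifold is transverse. By Lemma~\ref{lem:corr}(a), the result is the germ of the Toda manifold at $z_m$. Hence $\Phi_m+\delta_mF'_m$ is a generating family for it, with auxiliary variables $(\xi',\theta_1,\theta_2)$. Put $w=(\xi',\theta_1)$ and $g=\lim\Phi_m(0,\cdot,\cdot)$. If $g$ has Milnor number at most $2$, then Lemma~\ref{lem:scales} gives $\sigma(z_m)\leq\frac16+\sigma(z'')$ for large $m$, which is a contradiction.

The Milnor number of $g$ is the length of the subscheme of $C$ defined by $\xi=0$ and $p'=0$. To bound it, split $L(z)$ into irreducible blocks. The spectrum of $L(z)$ is $(1,0,\dots,0)$ in type $A$, and $(1,0,\dots,0,-1)$ in types $B$ and $C$. Each block has simple spectrum. So each block has at most one eigenvalue near $0$, and these eigenvalues are analytic functions $\ell_k(\xi,p)$.

Since $b'=0$, the matrix $L'$ is diagonal on $C$. The local ring of $C$ is a domain, so Lemma~\ref{lem:corr}(a) shows that the functions $p'_i$ on $C$ are the $\ell_k$ in some order. By Lemma~\ref{lem:corr}(b), our subscheme therefore embeds in the scheme of diagonals $p$ for which every block of $L(b,p)$ has the same characteristic polynomial as the corresponding block of $L(z)$.

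A block of size $1$ fixes its diagonal entry. A larger block must contain $1$ or $-1$ in its spectrum. This leaves three cases.
\begin{itemize}
\item There is no larger block. The length is $1$.
\item There is one block of size $2$ with spectrum $\{1,0\}$, accompanied in types $B$ and $C$ by its mirror image. The equations are $p_j+p_{j+1}=1$ and $p_jp_{j+1}=b_j^2$, so the length is at most $2$.
\item In type $B$ or $C$, there is one block that contains both $1$ and $-1$. It is its own mirror image, of size $3$ or $2$, respectively. The equation is $p_r^2=\text{constant}$, so the length is at most $2$.
\end{itemize}
This completes the proof.
\end{proof}

\begin{proof}[Proof of part (ii), and of the second bound in part (iii)]
In types $B_1$ and $C_1$ the fiber is given by $p_1^2=\text{constant}$, so $\sigma\leq1/6$. In type $A$ with $n=1$ we have $\sigma=0$.

Suppose that $\Omega'$ is a compact set of regular parameters with nonempty interior. For small $\delta>0$, the parameters $s(1,\delta\nu')$ with $1\leq s\leq2$ and $\nu'\in\Omega'$ form a compact set $\Omega$ of regular parameters with nonempty interior. By Proposition~\ref{prop:step}, $\sigma(\Omega)\leq\sigma(\Omega')+1/6$.

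By induction we obtain a nonempty open cone on which $\sigma\leq r/6$ in types $B_r$ and $C_r$. In type $A$ we obtain one on which $\sigma\leq(n-1)/6$, and we project it to the subspace of trace zero. Theorem~\ref{thm:upper} gives the upper bounds. The matching lower bound in (ii) is part (i).
\end{proof}

\section{Parts (\textnormal{iii}) and (\textnormal{v}) of Theorem~\ref{main}}\label{sec:corank}
The next lemma is an infinitesimal relative of Hochstadt's theorem \cite{Hoc} that a Jacobi matrix is determined by its spectrum and half of its entries.

\begin{lem}\label{lem:corank}
For $\SL(n,\R)$, every point of $\cZ_\nu$ has corank at most $\lfloor n/2\rfloor$.
\end{lem}

\begin{proof}
The corank is additive over the irreducible blocks, so we may assume that $L$ is irreducible. The tangent space of the Toda manifold is spanned by the Hamiltonian vector fields of the functions $\operatorname{tr}f(L)$. The $\xi$-component of such a field is the diagonal of $f'(L)$. So the corank is the dimension of
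\[
\mathcal D=\{X\in\R[L]\mid X\text{ has zero diagonal}\}.
\]

Suppose that $X$ and $LX$ both lie in $\mathcal D$. Then $b_{i-1}X_{i-1,i}+b_iX_{i,i+1}=0$ for all $i$, so the first superdiagonal of $X$ vanishes. Write $X=X_++X_+^t$ with $X_+$ upper triangular. Then $[L,X_+]$ is strictly upper triangular and $[L,X_+^t]$ is strictly lower triangular. Their sum is zero, so $X_+$ commutes with $L$. It is therefore a polynomial in $L$, hence symmetric, hence zero.

It follows that $(X,X')\mapsto X+LX'$ is an injective map from $\mathcal D\oplus\mathcal D$ to $\R[L]$. As $\R[L]$ has dimension $n$, the lemma follows.
\end{proof}

\begin{proof}[Proof of the first bound in part (iii)]
By Lemma~\ref{lem:corank}, $\sigma(z)<\lfloor n/2\rfloor/2$ at every point. The maximum $\sigma(\Omega)$ is attained, so it satisfies the same strict inequality. Apply Theorem~\ref{thm:upper} with a small $\eps$.
\end{proof}

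\begin{proof}[Proof of part (v)]
Here $c(G)=1/2$ and the corank is at most $1$. By Theorem~\ref{thm:upper}, it suffices to show that the fiber has length at most $3$ at every point, since then $\sigma\leq1/4$. In the plane $p_1+p_2+p_3=0$, the fiber is defined by fixing $|p|^2$ and
\[
f=p_1p_2p_3-\ell(p),\qquad \ell(p)=b_1^2p_3+b_2^2p_1 .
\]
If $p=0$, then $\ell\neq0$ and the length is $2$.

Otherwise write $p_j=R\cos(\vartheta+2\pi j/3)$, so that $f=\frac14R^3\cos3\vartheta-\ell$. A length of at least $4$ means that $f'=f''=f'''=0$, where primes denote derivatives in $\vartheta$. From $f'+f'''=0$ we get $\sin3\vartheta=0$. So $p_j=\pm R$ for one $j$, and the other two coordinates equal $\mp R/2$. The conditions $f'=f''=0$ then say that $\ell$ and $\frac94R^2p_j$ have the same value and the same derivative. Hence they are the same linear form.

For $j=2$ this gives $b_1^2<0$. For $j=3$ it gives $b_1=\frac32R$ and $b_2=0$, and then $\pm R$ is a double eigenvalue of $L$. The case $j=1$ is symmetric. All three are impossible.
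\end{proof}

\section{Proof of Lemma~\ref{lem:mass}}\label{sec:mass}
We compute the mass of $\Psi$ where the potential is negligible, and carry it back along the flow of $H_1$. Write
\[
\mathcal N(x)=\|\Psi\|_{L^2(B(x,1))},\qquad \mathcal M=\sup_x e^{-|x|/\log T}\mathcal N(x),\qquad \mathcal E(x)=\mathcal M^2e^{2|x|/\log T}.
\]
For each $T$, the function $\Psi$ grows at most polynomially in $x$, because the representation is tempered \cite[\S15.2]{Wa}. So $\mathcal M$ is finite. We shall prove that it is bounded.

\subsection*{The free region}
By Hashizume's expansion \cite{Ha},
\[
\Psi(x)=\sum_{w}\gamma_w\,e^{iT\langle w\nu,x\rangle}\sum_{m\in\Z_{\geq0}^r}\Gamma_{w,m}\prod_i\bigl(Te^{\alpha_i(x)}\bigr)^{2m_i},\qquad\Gamma_{w,0}=1,
\]
where $w$ runs over the Weyl group. The coefficient of $w_0$ has modulus $1$ by the definition of $\mathbf c$. All $\gamma_w$ have modulus $1$, because the factors in Jacquet's functional equations have modulus $1$ for real $\nu$. With $\widetilde m=2\sum_im_i\alpha_i$, the equation $Q_1\Psi=0$ gives
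\[
\bigl(|\widetilde m|^2+2iT\langle\widetilde m,w\nu\rangle\bigr)\Gamma_{w,m}=\sum_i|X_i|^2\,\Gamma_{w,m-e_i},
\]
where the $e_i$ are the standard basis vectors. The factor on the left has real part $\gg1$ for $m\neq0$. So $|\Gamma_{w,m}|\leq C^{|m|}$, with $C$ independent of $T$.

Call $x$ \emph{free} if $e^{\alpha_i(x)}\leq T^{-2}$ for all $i$. On a ball of bounded radius about a free point, $\Psi$ is within $O(T^{-2})$ of $\sum_w\gamma_we^{iT\langle w\nu,x\rangle}$. Over that ball, $\Lambda_\nu$ consists of graphs within $O(T^{-4})$ of the planes $p=w\nu$, and on them $dx=(J(\nu)+O(T^{-4}))\,dt$. For a symbol $\chi$ supported over the ball, with bounded support and bounded derivatives, we obtain
\begin{equation}\label{eq:free}
\langle\Op(\chi)\Psi,\Psi\rangle=\sum_w\int\chi(x,w\nu)\,dx+O(h)=J(\nu)\int_{\Lambda_\nu}\chi\,dt+O(h).
\end{equation}

\subsection*{Escape to the free region}
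We claim that every trajectory of $H_1$ on $\Lambda_\nu$ reaches a free point in time $O(\log T)$. Along the flow, $\dot x=2p$ and $\frac{d}{ds}\langle p,\rho^\vee\rangle=-2V$. Since $p$ is bounded, $\int V\,ds\ll1$ and $\log V$ is Lipschitz. So for a fixed small $\delta>0$, the times at which $V>\delta$ are covered by $O(1)$ unit intervals.

For $D\geq1$ we can thus find an interval of length $D$, within time $O(D)$ of the start, on which $V\leq\delta$. On it, $p$ stays close to a single point $w\nu$. Each $\alpha_i(x)$ is therefore monotone, with speed $\gg1$, and it is bounded above at both ends. At the midpoint, $\alpha_i(x)\leq-cD+O(1)$ for all $i$, with $c>0$ fixed. Take $D\asymp\log T$.

\subsection*{Conservation of mass}
The manifolds $\Lambda_{b,\nu}$ form a compact family. Hence there is a fixed small ball in $\R^r$ on which $t\mapsto t\cdot z$ is a chart of $\Lambda_\nu$ for every $z$, with uniform bounds. Let $\varphi$ range over a bounded set of test functions on this ball. For $z=(x,p)\in\Lambda_\nu$, extend the function $t\cdot z\mapsto\varphi(t)$ by zero to $\Lambda_\nu$, and then to a symbol $\chi_z$ with bounded derivatives, supported at bounded distance from $z$. Put
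\[
m(z)=\langle\Op(\chi_z)\Psi,\Psi\rangle .
\]
Two such extensions differ by a combination of the $H_j-P_j(\nu)$. Since $Q_j\Psi=0$, the choice of extension affects $m(z)$ only by $O(h\mathcal E(x))$.

Let $g_s$ be the flow of $H_1$. It commutes with the action of $\R^r$, so for $|s|\leq1$ the symbol $\chi_z\circ g_{-s}$ is an extension of the same kind for the point $g_sz$. The operator $Q_1$ is formally self-adjoint, so $\langle[Q_1,\Op(\chi)]\Psi,\Psi\rangle=0$ for compactly supported $\chi$. This gives $\langle\Op(\{H_1,\chi\})\Psi,\Psi\rangle=O(h\mathcal E(x))$ for the symbols in question. Integrating in $s$, we find
\[
m(g_sz)=m(z)+O(h\mathcal E(x)),\qquad|s|\leq1.
\]
After $O(\log T)$ such steps we reach a free point, and $\mathcal E$ changes by a bounded factor on the way. By \eqref{eq:free} and a partition of unity,
\begin{equation}\label{eq:conserved}
\langle\Op(\chi)\Psi,\Psi\rangle=J(\nu)\int_{\Lambda_\nu}\chi\,dt+O\bigl(h+h\mathcal E(x)\log T\bigr).
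\end{equation}
This holds whenever $V(x)\ll1$, for all symbols $\chi$ with bounded derivatives that are supported at bounded distance from $(x,0)$.

\subsection*{Conclusion}
Choose $C_0$ so large that $V\geq2|\nu|^2$ on $B(x,2)$ whenever $V(x)\geq C_0$. If $V(x)\leq C_0$, then \eqref{eq:conserved} and the ellipticity of $Q_1$ for large $p$ give
\[
\mathcal N(x)^2\ll1+h\mathcal E(x)\log T .
\]
If $V(x)\geq C_0$, we use the inequality
\[
\int(V-|\nu|^2)\,\omega^2|\Psi|^2\leq h^2\int|\nabla\omega|^2|\Psi|^2,
\]
which follows from $Q_1\Psi=0$ for every real test function $\omega$. Applying it to $M$ nested cutoffs in $B(x,2)$ gives
\begin{equation}\label{eq:forbidden}
\mathcal N(x)^2\ll_M(T^2V(x))^{-M}\mathcal E(x).
\end{equation}
The two estimates imply $\mathcal M^2\ll1+h\mathcal M^2\log T$. Hence $\mathcal M\ll1$, which is (a). Part (b) follows from \eqref{eq:forbidden} and elliptic regularity for $Q_1$, and part (c) follows from \eqref{eq:conserved}. \qed

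\end{document}
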